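\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,enumerate}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\LC}{\mathcal{L}}
\newcommand{\fp}{\mathfrak{p}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\KH}{KH}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Partial skew group rings without the diagonal]{Rigidity of partial skew group rings without the diagonal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Beuter and Gon\c{c}alves showed that two topologically free partial actions on totally disconnected spaces are continuously orbit equivalent precisely when their partial skew group rings are isomorphic by a map that preserves the diagonal. We ask whether the condition on the diagonal is needed. In characteristic zero we remove it for all actions of $\Z^d$ on compact totally disconnected spaces, free or not, and for their restrictions to full clopen sets: the algebra alone determines the transformation groupoid, and its Morita class determines the groupoid up to equivalence. In particular, the algebraic crossed product determines a Cantor minimal system up to flip conjugacy. For general groups the condition cannot be removed: we construct two free minimal Cantor actions that are not continuously orbit equivalent, although their skew group rings are isomorphic over every commutative ring.
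\end{abstract}

\maketitle

\section{Introduction}

How much of a dynamical system can be read from its crossed product? For minimal homeomorphisms of the Cantor set, Giordano, Putnam and Skau \cite{GPS} gave the C*-algebraic answer. The crossed product remembers the system only up to strong orbit equivalence. Together with its diagonal, the subalgebra of functions on the space, it remembers the system up to flip conjugacy. For topologically free partial actions, Li \cite{Li} showed that the pair formed by the reduced crossed product and its diagonal is a complete invariant of continuous orbit equivalence.

Beuter and Gon\c{c}alves \cite{BG} carried this last result over to partial skew group rings. They identified the ring of a partial action on a totally disconnected space with the Steinberg algebra of its transformation groupoid. Using a theorem of Carlsen and Rout \cite{CR} (see also \cite{ABHS}), they deduced that a diagonal preserving isomorphism over an integral domain forces the groupoids to be isomorphic. This holds when the groups are indicable throughout \cite[Theorem~4.5]{BG}, and when the actions are topologically free \cite[Theorem~4.9]{BG}. Steinberg \cite{St} then weakened the hypotheses on the coefficients and on the isotropy, and Armstrong et al.\ \cite{A} treated twisted algebras.

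All of these theorems assume that the diagonal is preserved. The assumption is known to be automatic in the presence of extra structure: for $*$-isomorphisms over $\Z$ \cite{Ca,Ri}, and for isometric isomorphisms of $L^p$-operator algebras with $p\neq2$ \cite{CGT}. In both settings the diagonal can be described in terms of the involution or of the norm. A bare algebra admits no such description, since inner automorphisms move the diagonal. Some dynamical invariants are known to survive, such as the growth rate of the complexity of a subshift \cite{Ne}, but we know of no earlier result that recovers a minimal subshift from its algebra alone.

Our purpose is to find out when the condition on the diagonal can be deleted from the theorems of \cite{BG}. We prove that it can be deleted, over any commutative ring of characteristic zero, for all actions of the groups $\Z^d$ on compact totally disconnected spaces, and for the partial actions obtained by restricting them to full clopen sets (Theorem~\ref{thm:iso}). No freeness, minimality or metrizability is required. Over a field, every isomorphism even becomes diagonal preserving after composition with an inner automorphism. There is a parallel statement for Morita equivalence (Theorem~\ref{thm:morita}). The idea is to view the grading of one algebra as a family of derivations of the other. These derivations are implemented by band matrices in each regular representation, and a dimension count modeled on Bernstein's theory of holonomic modules \cite{Be} then diagonalizes the second diagonal.

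One would like to delete the condition for all groups. We show that this is impossible, whatever the coefficient ring (Theorem~\ref{thm:example}). Our example is a pair of non-isomorphic minimal principal groupoids whose Steinberg algebras are isomorphic over $\Z$. They come from free partial actions of a virtually abelian group that is indicable throughout, so they satisfy the hypotheses of both theorems of \cite{BG}. We leave open the case of $\Z^d$ in positive characteristic, and that of arbitrary partial actions of $\Z^d$.

Section~2 fixes notation and collects facts on regular modules and on equidecomposability. Section~3 describes the invertible bimodules between skew group rings of $\Z^d$-actions, and Section~4 derives the rigidity theorems from this description. Section~5, which is independent of Sections~3 and~4, contains the example.

\section{Preliminaries}

\subsection{Partial skew group rings and transformation groupoids}\label{sub:rings}

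Throughout, $R$ is a nonzero commutative ring with unit. We say that $R$ has \emph{characteristic zero} if $\Z\to R$ is injective. Isomorphisms and Morita equivalences of $R$-algebras are $R$-linear. A \emph{Stone space} is a nonempty compact Hausdorff totally disconnected space $X$, and $\LC(X,R)$ is the algebra of locally constant functions $X\to R$.

Let a discrete group $G$ act on a Stone space $X$. The skew group ring is
\[
\LC(X,R)\rtimes G=\bigoplus_{g\in G}\LC(X,R)u^g,\qquad fu^g=u^g(f\circ g).
\]
The transformation groupoid $G\ltimes X$ is the space $G\times X$, where $(g,x)$ is an arrow from $x$ to $gx$.

The action restricts to a partial action on any clopen set $U$, with domains $U\cap gU$. Its groupoid $G\ltimes U$ consists of the arrows with both ends in $U$. Its partial skew group ring $\LC(U,R)\rtimes G$ is the corner of $\LC(X,R)\rtimes G$ cut down by $1_U$, and its \emph{diagonal} is $\LC(U,R)$. The set $U$ is \emph{full} if it meets every orbit. In that case $1_U$ is a full idempotent, and we call the partial action \emph{cocompact}. Global actions are the case $U=X$.

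For any partial action with clopen domains, the partial skew group ring with its diagonal is the Steinberg algebra of the transformation groupoid with its diagonal \cite[Theorem~3.2 and Corollary~3.4]{BG}. Hence an isomorphism of groupoids induces a diagonal preserving isomorphism of algebras.

A homomorphism $\Phi$ of \'etale groupoids is a \emph{similarity} if there is a homomorphism $\Phi'$ in the other direction such that both are local homeomorphisms, and $\Phi'\Phi$ and $\Phi\Phi'$ are isomorphic to the identity functors by continuous natural transformations. Two ample Hausdorff groupoids with compact unit spaces admit a similarity if and only if they have isomorphic reductions to full clopen sets \cite[Section~3]{FKPS}. We then call them \emph{equivalent}.

\subsection{Regular modules}\label{sub:regular}

Let $K$ be a field of characteristic zero, let $G=\Z^d$ act on a Stone space $X$, and put $D=\LC(X,K)$ and $A=D\rtimes G$. We regard $K[G]$ as the span of the $u^g$.

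For $x\in X$ let $K_x$ be the one-dimensional $D$-module given by evaluation at $x$. The \emph{stalk} of a right $D$-module $M$ is $M_x=M\otimes_DK_x$, and we write $m(x)=m\otimes1$. Since $D$ is spanned by idempotents, $M_x$ is the localization of $M$ at the maximal ideal of $x$. So taking stalks is exact, a $D$-linear map is bijective if it is bijective on all stalks, and a relation $m(x)=0$ persists in a neighborhood of $x$.

The \emph{regular module} is the left $A$-module $V_x=A\otimes_DK_x$. It has the basis $\epsilon_g=u^g(x)$, with
\[
u^k\epsilon_g=\epsilon_{k+g},\qquad f\epsilon_g=f(gx)\epsilon_g\quad(f\in D).
\]
Let $|\cdot|$ be the maximum norm on $G$. A linear operator on $V_x^n=\bigoplus_gK^n\epsilon_g$ has \emph{width} at most $w$ if it maps each $K^n\epsilon_g$ into $\sum_{|k-g|\le w}K^n\epsilon_k$. Each element of $\Mat_n(A)$ acts with a width bounded independently of $x$.

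A \emph{standard subalgebra} of $A$ is one of the form $A'=D'\rtimes G$, where $D'$ is the unital algebra generated by the translates of finitely many idempotents of $D$. Standard subalgebras are finitely generated, and they form a directed family with union $A$. Put
\[
\Gamma(A',x)=\{g\in G: f(gx)=f(x)\text{ for all }f\in D'\}.
\]
This is a subgroup, and $D'$ acts on $\epsilon_g$ and $\epsilon_k$ by the same character exactly when $g-k\in\Gamma(A',x)$.

\begin{lemma}\label{lem:sub}
Let $A'$ be a standard subalgebra, let $\Gamma=\Gamma(A',x)$, and let $\Gamma_1$ be a subgroup of finite index in $\Gamma$. Then $\End_{A'}(V_x)=K[\Gamma]$, and every nonzero $A'$-submodule of $V_x$ contains $\zeta V_x$ for some nonzero $\zeta\in K[\Gamma_1]$.
\end{lemma}

\begin{proof}
The module $V_x$ is free over $K[G]$ on $\epsilon_0$, and its $D'$-eigenspaces are the spaces $K[\Gamma]\epsilon_g$. An endomorphism is therefore multiplication by an element of $K[G]$ that preserves these spaces, that is, by an element of $K[\Gamma]$.

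A nonzero submodule meets some eigenspace. So it contains $\zeta\epsilon_0$, and hence $\zeta V_x$, for a nonzero $\zeta\in K[\Gamma]$. The domain $K[\Gamma]$ is integral over $K[\Gamma_1]$, so $\zeta$ has a nonzero multiple in $K[\Gamma_1]$.
\end{proof}

\begin{lemma}\label{lem:der}
Let $\partial$ be a $K$-linear derivation of $A$ and let $A'$ be a standard subalgebra. There is $w$ such that, for every $x$, some operator $T$ on $V_x$ of width at most $w$ satisfies $[T,a]=\partial(a)$ on $V_x$ for all $a\in A'$.
\end{lemma}

\begin{proof}
The homogeneous components $\partial_g$ of $\partial$, for the $G$-grading of $A$, are derivations. As $A'$ is finitely generated, all but finitely many of them vanish on $A'$. So it suffices to implement each $\partial_g$ by an operator of width at most $|g|$.

Let $A$ act on $V_x\oplus V_x$ by $a(v,v')=(av+\partial_g(a)v',av')$. The plane $K\epsilon_g\oplus K\epsilon_0$ is $D$-invariant, and $D$ acts on it diagonalizably because $D$ is spanned by commuting idempotents. Hence $D$ has an eigenvector $(\lambda\epsilon_g,\epsilon_0)$, whose character is necessarily evaluation at $x$. There is thus an $A$-linear map $V_x\to V_x\oplus V_x$ sending $\epsilon_0$ to this vector. It has the form $v\mapsto(Tv,v)$. Its $A$-linearity says that $[T,a]=\partial_g(a)$, and
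$T\epsilon_k=\lambda\epsilon_{k+g}+\partial_g(u^k)\epsilon_0\in K\epsilon_{k+g}$.
\end{proof}

\subsection{Equidecomposability}

Let $H=\Z^e$ act on a Stone space $Y$. A \emph{piecewise translation} is a homeomorphism between compact open subsets of $Y\times\N$ that is locally of the form $(y,i)\mapsto(hy,j)$. The classes of compact open sets modulo piecewise translations form the \emph{type monoid}, with addition given by disjoint union. The next lemma is a special case of a result of Wehrung \cite[Chapter~5]{Weh}; we include a proof.

\begin{lemma}\label{lem:sep}
In the type monoid, $a+c=b+2c$ implies $a=b+c$.
\end{lemma}

\begin{proof}
Represent $a,b,c$ by sets $\mathsf A,\mathsf B,\mathsf C$, take a piecewise translation
\[
\sigma\colon\mathsf B\sqcup(\mathsf C\times\{1,2\})\to\mathsf A\sqcup\mathsf C,
\]
and put $\sigma_i(y)=\sigma(y,i)$. The maps $\sigma_1,\sigma_2$ are injective and have disjoint ranges. If all words in them of length at most $N$ keep a point $y$ inside $\mathsf C$, then the words of length $N$ send $y$ to $2^N$ distinct points. But only $O(N^e)$ points can be reached in $N$ steps, uniformly in $y$. So there is $N$ such that every $y\in\mathsf C$ is sent into $\mathsf A$ by a word of length at most $N$.

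The least such length $l(y)$ is a locally constant function of $y$; put $l=0$ on $\mathsf A$. After exchanging $\sigma_1$ and $\sigma_2$ on a clopen set, we have $l(\sigma_1y)<l(y)$ for all $y\in\mathsf C$. To a point of $\mathsf B\sqcup(\mathsf C\times\{2\})$ apply $\sigma$, and then apply $\sigma_1$ until $\mathsf A$ is reached. This is a piecewise translation onto $\mathsf A$. Indeed, its inverse applies $\sigma_1^{-1}$ as long as possible, which is at most $N$ times, and then applies $\sigma^{-1}$.
\end{proof}

\begin{lemma}\label{lem:equi}
Let $B=\LC(Y,K)\rtimes H$, and let $W_1,\dots,W_k,W$ be clopen subsets of $Y$ with $W$ full. If $\bigoplus_iB1_{W_i}\cong B1_W$ as left $B$-modules, then there is a piecewise translation from $\bigsqcup_iW_i$ onto $W$.
\end{lemma}

\begin{proof}
We use Weibel's homotopy K-theory \cite{Wei}. It receives a natural map from algebraic K-theory, which is an isomorphism for fields, and it commutes with finite products and filtered colimits. So $\KH_i(\LC(Y,K))$ is $\LC(Y,\Z)$ for $i=0$ and vanishes for $i<0$. For an automorphism $\alpha$ of any ring $C$ there are exact sequences
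\[
\KH_i(C)\xrightarrow{1-\alpha_*^{-1}}\KH_i(C)\longrightarrow\KH_i(C\rtimes_\alpha\Z)\longrightarrow\KH_{i-1}(C),
\]
where the middle map is induced by the inclusion \cite[Theorem~7.4.1]{CT}. Applying them $e$ times, we find that the negative groups vanish at each stage, and that $\KH_0(B)$ is the group of coinvariants $\LC(Y,\Z)_H$.

Thus $\sum_i1_{W_i}$ and $1_W$ agree in $\LC(Y,\Z)_H$, which is the Grothendieck group of the type monoid. With $a=\sum_i[W_i]$ and $b=[W]$ this gives $a+c=b+c$ for some $c$. Since $W$ is full, $c$ is a summand of some $nb$, and so $a+nb=b+nb$. If $n\geq1$, Lemma~\ref{lem:sep} applied to the triple $(a+(n-1)b,\,(n-1)b,\,b)$ gives the same equation with $n-1$ in place of $n$. Hence $a=b$.
\end{proof}

\section{Invertible bimodules between skew group rings}

The aim of this section is to show that every Morita equivalence between skew group rings of actions of $\Z^d$ and $\Z^e$ comes from a similarity of groupoids. We keep the notation of Subsection~\ref{sub:regular}. In addition, $H=\Z^e$ acts on a Stone space $Y$, and
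\[
E=\LC(Y,K),\qquad B=E\rtimes H=\bigoplus_{h\in H}Ez^h,\qquad P=K[H]=K[z_1^{\pm1},\dots,z_e^{\pm1}].
\]
The formula $\delta_j(qz^h)=h_jqz^h$ defines commuting derivations $\delta_1,\dots,\delta_e$ of $B$. Since $K$ has characteristic zero, a subspace of $B$ that is stable under all of them is graded.

Fix an invertible $B$--$A$-bimodule $M$. By Morita theory we may write
\[
M=pA^n,\qquad B=p\Mat_n(A)p,
\]
where $p\in\Mat_n(A)$ is a full idempotent. The stalk $M_x=pV_x^n$ is a left $B$-module, and it is nonzero because $p$ is full. When we speak of the width of an operator on $M_x$, we extend the operator by zero on $(1-p)V_x^n$.

\begin{lemma}\label{lem:rank}
We have $d=e$, and each $M_x$ is a torsion-free $P$-module of finite rank.
\end{lemma}

\begin{proof}
The module $M$ is projective over $B$, and $B$ is free over $P$. So every nonzero element of $P$ acts injectively on $M$, and hence on its stalks.

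Let $w\ge1$ bound the widths of $z_1,\dots,z_e$, and let $v_1,\dots,v_r\in M_x$ be independent over $P$. The vectors $z^hv_i$ with $0\le h_j<N$ are independent over $K$ and are supported in a ball of radius $ewN+O(1)$. Therefore $rN^e\le n(2ewN+O(1))^d$. Taking $r=1$ gives $e\le d$, and the inverse bimodule gives $d\le e$. It follows that $r\le n(2dw)^d$.
\end{proof}

\begin{lemma}\label{lem:Q}
Let $B'$ be a standard subalgebra of $B$. There is $w$ such that, for every $x$, there are operators $Q_1,\dots,Q_d$ on $M_x$ of width at most $w$ with
\begin{equation}\label{eq:Q}
[Q_j,b]=\delta_j(b)\quad\text{on }M_x,\text{ for all }b\in B'.
\end{equation}
\end{lemma}

\begin{proof}
Fix $j$. Let $(m_i,\phi_i)$ be a finite dual basis of the projective left $B$-module $M$, and put $\nabla m=\sum_i\delta_j(\phi_i(m))m_i$. Then $\nabla(bm)=\delta_j(b)m+b\nabla m$. For $a\in A$ the map $m\mapsto\nabla(ma)-(\nabla m)a$ is $B$-linear, so it is right multiplication by a unique element $\partial(a)\in A$. The map $\partial$ is a derivation; we apply it entrywise to columns and matrices.

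The map $m\mapsto\nabla m-p\,\partial(m)$ is right $A$-linear, so it is left multiplication by some $b_0\in B$. Substituting in the Leibniz rule for $\nabla$ gives
\[
\delta_j(b)=p\,\partial(b)\,p+[b_0,b]\qquad(b\in B).
\]
Choose a standard subalgebra $A'$ with $B'\subseteq\Mat_n(A')$. Take $T$ from Lemma~\ref{lem:der}, and let it act on each coordinate of $V_x^n$. Then $Q_j=pTp+b_0$ has the required properties.
\end{proof}

\subsection*{The structure of a stalk}

Fix $x\in X$. Choose a standard subalgebra $A'\subseteq A$ so large that $p$ is a full idempotent of $\Mat_n(A')$, and that $\Gamma=\Gamma(A',x)$ has the least possible rank. The corner $C=p\Mat_n(A')p$ is a finitely generated algebra. Indeed, write $1=\sum_{i\ge1}a_ipb_i$ in $\Mat_n(A')$ and put $a_0=b_0=1$. Then $C$ is generated by the elements $pb_isa_jp$, where $s$ runs over a finite generating set of $\Mat_n(A')$.

Let $B'=E'\rtimes H$ be any standard subalgebra of $B$ that contains $C$, and put $Z=\End_{B'}(M_x)$.

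\begin{lemma}\label{lem:Z}
With this notation the following hold.
\begin{enumerate}[{\rm (i)}]
\item Every nonzero $B'$-submodule of $M_x$ contains $\zeta M_x$ for some nonzero $\zeta\in Z$.
\item $Z=K[H_0]$ for a subgroup $H_0$ of $H$.
\item $M_x$ is a projective $Z$-module.
\end{enumerate}
\end{lemma}

\begin{proof}
The functor $V\mapsto pV^n$ is an equivalence from $A'$-modules to $C$-modules. By Lemma~\ref{lem:sub} we get $\End_C(M_x)=K[\Gamma]$, where $\zeta\in K[\Gamma]$ acts in the same way as $p(\zeta I_n)p\in C$. So $Z$ is a subalgebra of the domain $K[\Gamma]$, and each of its elements acts like an element of $B'$.

(i) Choose a standard $A''\supseteq A'$ with $B'\subseteq\Mat_n(A'')$, and put $\Gamma_1=\Gamma(A'',x)$. Then $K[\Gamma_1]\subseteq Z$, and $\Gamma_1$ has finite index in $\Gamma$ by the minimality of the rank. Now transport Lemma~\ref{lem:sub} through the equivalence above.

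(ii) By \eqref{eq:Q} and the Jacobi identity, $[Q_j,Z]\subseteq Z$. Hence the elements of $B'$ that act like elements of $Z$ form a subspace stable under every $\delta_j$, and this subspace is graded. Let $qz^h$ belong to it, with $q\in E'$. On $M_x$ the operator $q$ then commutes with $P$, and it also commutes with $E'$, so it lies in $Z$. It is annihilated by a product of linear polynomials and $Z$ is a domain, so it is a scalar. Thus $Z$ is spanned by the operators $z^h$ that it contains. Their exponents form a subgroup $H_0$, and $K[H_0]$ acts faithfully by Lemma~\ref{lem:rank}.

(iii) For $h\in H_0$ the operator $z^h$ is a unit of $K[\Gamma]$, hence a scalar multiple of some $u^g$. So, inside $K[G]$, the algebra $Z$ is the group algebra of a subgroup of $G$. Therefore $V_x^n$ is free over $Z$, and $p$ is a $Z$-linear projection of it onto $M_x$.
\end{proof}

\begin{lemma}\label{lem:flat}
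There are pairwise commuting operators $Q_1,\dots,Q_d$ on $M_x$, of finite width, that satisfy \eqref{eq:Q}.
\end{lemma}

\begin{proof}
Start with the operators of Lemma~\ref{lem:Q}. The $\delta_j$ commute and preserve $B'$, so $[Q_i,Q_j]\in Z$. Write $[Q_i,Q_j]=\sum_{h\in H_0}\omega_{ij}^hz^h$. The Jacobi identity gives
\[
h_i\omega^h_{jk}+h_j\omega^h_{ki}+h_k\omega^h_{ij}=0.
\]
For $h\neq0$ choose $k$ with $h_k\ne0$ and put $a_j^h=\omega^h_{kj}/h_k$, so that $h_ia_j^h-h_ja_i^h=\omega_{ij}^h$. Subtract from $Q_j$ the element $\sum_{h\ne0}a_j^hz^h$ of $Z$. This preserves \eqref{eq:Q}, and now $[Q_i,Q_j]$ is the scalar $\omega^0_{ij}$.

Let $K(H)$ be the fraction field of $P$. The space $K(H)\otimes_PM_x$ has finite dimension $r\ge1$, and $Q_j$ extends to it by the Leibniz rule. In a basis we have $Q_j=\delta_j+\Theta_j$ with $\Theta_j\in\Mat_r(K(H))$. Taking the trace of the commutator gives
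\[
r\,\omega_{ij}^0=\delta_i(\tr\Theta_j)-\delta_j(\tr\Theta_i).
\]
Expand both sides in $K((z_1))\cdots((z_d))$, where each $\delta_j$ acts term by term. The right side has constant term zero, so $\omega_{ij}^0=0$.
\end{proof}

\begin{prop}\label{prop:stalk}
The $P$-module $M_x$ is free of rank one, and each of its generators is an eigenvector for $E$.
\end{prop}

\begin{proof}
\emph{Step 1: $E'$ has an eigenvector in $M_x$.}
Let $K[t_1,\dots,t_d]$ act on $M_x$ through the operators of Lemma~\ref{lem:flat}. This action commutes with $E'$, and $f(Q)z^h=z^hf(Q+h)$. Choose $v\neq0$ whose annihilator $\fp$ is maximal among the annihilators of nonzero vectors. The annihilator of $z^hv$ is $\fp_h=\{f:f(t+h)\in\fp\}$, and it is maximal in the same sense.

Every nonzero vector killed by $\fp_h$ thus has annihilator exactly $\fp_h$. It follows that the subspaces killed by distinct ideals $\fp_h$ form a direct sum. Otherwise, a shortest relation among them could be shortened by applying a polynomial that lies in one of the ideals involved and not in another.

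Let $H_1=\{h:\fp_h=\fp\}$. Choose $J\subseteq\{1,\dots,d\}$ such that the coordinate projection $H\to\Z^J$ maps $H_1$ injectively onto a subgroup of finite index, and let $H_2$ be the kernel of this projection. The ideals $\fp_h$ with $h\in H_2$ are distinct. Moreover,
\[
\fp\cap K[t_j:j\in J]=0.
\]
Indeed, a nonzero element $f$ of least degree in this intersection would satisfy $f(t+h)=f(t)$ for all $h\in H_1$, since the difference has smaller degree. In characteristic zero this makes $f$ a nonzero constant, which is impossible.

Suppose that $q_1,\dots,q_m\in E'$ are orthogonal idempotents with $q_iv\neq0$ for all $i$. Each $q_iv$ has annihilator $\fp$. By the last two paragraphs, the vectors
\[
z^h\prod_{j\in J}Q_j^{a_j}\,q_iv\qquad(h\in H_2,\ a_j\ge0,\ 1\le i\le m)
\]
are linearly independent. Let $w$ bound the widths of all $z_j$ and $Q_j$. There are $mN^d$ of these vectors with all exponents in $[0,N)$, and they are supported in a ball of radius $dwN+O(1)$. Letting $N\to\infty$ gives $m\le n(2dw)^d$. We may therefore take $m$ maximal. Then, for every idempotent $q\in E'$, one of $qq_1v$ and $(1-q)q_1v$ is zero. So $q_1v$ is an eigenvector for $E'$.

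\emph{Step 2: $M_x$ is generated over $P$ by one such eigenvector.}
The eigenvectors of $E'$ span a nonzero $B'$-submodule, which contains $\zeta M_x$ for some nonzero $\zeta\in Z$. Since $\zeta$ is injective and commutes with $E'$, the space $E'v'$ is finite dimensional for every $v'\in M_x$. Hence $M_x$ is the direct sum of its $E'$-eigenspaces.

The operators $z^h$ permute these eigenspaces. By Lemma~\ref{lem:Z}(i), any two nonzero $B'$-submodules have nonzero intersection, so the nonzero eigenspaces are permuted transitively. Let $L$ be one of them. As $H$ is abelian, $z^h$ preserves $L$ if and only if it preserves every eigenspace, that is, if and only if $h\in H_0$. Thus $M_x=P\otimes_ZL$.

If $L_1,L_2$ are $Z$-submodules of $L$ with zero intersection, then $PL_1,PL_2$ are $B'$-submodules with zero intersection. So $L$ has rank one over $Z$. It is also projective, being a direct summand of $M_x$. A projective module of rank one over a domain is isomorphic to an invertible ideal, and $Z=K[H_0]$ is a unique factorization domain. Hence $L\cong Z$, and $M_x$ is free over $P$ on an eigenvector of $E'$.

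\emph{Step 3.} Any two generators of $M_x$ differ by a unit $\lambda z^h$ of $P$, so all of them are eigenvectors for $E'$. Since $B'$ can be taken arbitrarily large, they are eigenvectors for $E$.
\end{proof}

\subsection*{Gluing the stalks}

We now let $x$ vary. For each $g\in G$ there is an isomorphism of $B$-modules
\begin{equation}\label{eq:move}
M_{gx}\to M_x,\qquad m(gx)\mapsto(mu^g)(x).
\end{equation}

\begin{prop}\label{prop:glue}
There is $\psi\in M$ such that $\psi(x)$ generates the $P$-module $M_x$ for every $x\in X$.
\end{prop}

\begin{proof}
For $m\in M\subseteq A^n$ the set $\{x:m(x)=0\}$ is clopen. By compactness we can patch together an element $s\in M$ with $s(x)\neq0$ for all $x$. For $m\in M$, let $(m/s)(x)\in K(H)$ be the ratio of $m(x)$ to $s(x)$ in $M_x\cong P$. This ratio is locally constant, because a relation $fm(x)=f's(x)$ with $f,f'\in P$ persists near $x$.

Let $m_0=s$, and let $m_1,\dots,m_n$ be the columns of $p$. Let $\pi$ run over the prime elements of $P$, one from each class of associates. For $v\in M_x$ put $\nu_\pi(v)=\sup\{k:v\in\pi^kM_x\}$, and define the non-negative integer
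$\mu_\pi(x)=\min_i\nu_\pi(m_i(x))$. By \eqref{eq:move},
\begin{equation}\label{eq:mu}
\mu_\pi(gx)-\nu_\pi(s(x))=\min_i\ \ord_\pi\big((m_iu^g/s)(x)\big).
\end{equation}
In particular $\mu_\pi(gx)-\mu_\pi(x)$ is locally constant in $x$, for each $g$.

We claim that there is a finite set $F\subseteq G$ containing $0$, independent of $x$ and $\pi$, such that
\begin{equation}\label{eq:descent}
\mu_\pi(x)>0\quad\Longrightarrow\quad\mu_\pi(gx)<\mu_\pi(x)\ \text{ for some }g\in F.
\end{equation}
Apply Lemma~\ref{lem:Q} with $B'=P$. Since the widths are uniformly bounded, we can choose $F$ so that all the vectors $Q_jm_i(x)$, for all $x$, are supported in $F$. Suppose that $k=\mu_\pi(x)>0$, and write $m_i(x)=\pi^kv$ with $v\notin\pi M_x$ for a suitable $i$. The ideal $\pi P$ contains no monomial, so it is not graded. Hence $\pi$ does not divide $\delta_j(\pi)$ for some $j$. From
\[
Q_jm_i(x)=k\,\delta_j(\pi)\pi^{k-1}v+\pi^kQ_jv
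\]
we get $\nu_\pi(Q_jm_i(x))=k-1$. This vector is supported in $F$ and fixed by $p$, so it is a $K$-linear combination of the vectors $(m_lu^g)(x)$ with $g\in F$. One of them must have $\nu_\pi<k$, which proves \eqref{eq:descent}.

By \eqref{eq:descent}, the zero set of $\mu_\pi$ meets every orbit. It equals
\[
\{x:\mu_\pi(gx)-\mu_\pi(x)\ge0\text{ for all }g\in F\},
\]
so it is open. Given $x$, choose $g$ with $\mu_\pi(gx)=0$. For $x'$ near $x$ we have $\mu_\pi(gx')=0$, and $\mu_\pi(gx')-\mu_\pi(x')$ is constant. So $\mu_\pi$ is locally constant, and by \eqref{eq:mu} so is $\nu_\pi(s(x))$.

The functions $m_iu^g/s$ with $g\in F$ take finitely many values in all. If $\pi$ occurs in none of the nonzero values, then \eqref{eq:mu} gives $\mu_\pi(gx)=\nu_\pi(s(x))=\mu_\pi(x)$ for $g\in F$, and this number is $0$ by \eqref{eq:descent}. Only finitely many primes remain, so $f_x=\prod_\pi\pi^{\nu_\pi(s(x))}$ is locally constant in $x$.

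For each $x$ choose $m\in M$ with $f_xm(x)=s(x)$. Then $f_{x'}m(x')=s(x')$ for all $x'$ near $x$, so $m(x')$ is divisible by no prime and generates $M_{x'}$. Patching finitely many such elements along a clopen partition of $X$ gives $\psi$.
\end{proof}

\begin{theorem}\label{thm:bimodule}
Let $\psi$ be any element as in Proposition~\ref{prop:glue}. Then the elements $z^h\psi$, $h\in H$, form a basis of the right $D$-module $M$, and there is a similarity
\[
\Phi\colon G\ltimes X\to H\ltimes Y,\qquad\Phi(g,x)=(c(g,x),\varphi(x)),
\]
such that $q\psi=\psi\,(q\circ\varphi)$ for all $q\in E$.
\end{theorem}

\begin{proof}
The first assertion holds on every stalk, hence globally. By Proposition~\ref{prop:stalk} there is a point $\varphi(x)\in Y$ with $q\psi(x)=q(\varphi(x))\psi(x)$ for all $q\in E$. By \eqref{eq:move} the vector $(\psi u^g)(x)$ also generates $M_x$, so
\[
(\psi u^g)(x)\in K^\times z^{c(g,x)}\psi(x)
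\]
for a unique $c(g,x)\in H$. Each of these relations persists near $x$. So $\varphi$ and $c$ are continuous, and $q\psi=\psi(q\circ\varphi)$. Comparing characters gives $\varphi(gx)=c(g,x)\varphi(x)$, and \eqref{eq:move} gives $c(g'+g,x)=c(g',gx)+c(g,x)$. Thus $\Phi$ is a continuous homomorphism.

Apply the same construction to the inverse bimodule $M'$, obtaining $\psi'$, $\varphi'$, $c'$ and $\Phi'$. Identify $M'\otimes_BM$ with $A$ as a bimodule, and put $\xi=\psi'\otimes\psi\in A$. The map $b\otimes1\mapsto b\psi(x)$ is an isomorphism $B\otimes_EK_{\varphi(x)}\to M_x$. Tensoring it with $M'$ gives an isomorphism of $A$-modules
\[
M'_{\varphi(x)}\to V_x,\qquad m'(\varphi(x))\mapsto(m'\otimes\psi)(x).
\]
Therefore $\xi(x)$ generates $V_x$ over $K[G]$. So $\xi(x)\in K^\times\epsilon_{k(x)}$ for a locally constant function $k\colon X\to G$, and comparing characters gives $\varphi'\varphi(x)=k(x)x$.

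We compute $(\xi u^g)(x)$ up to a nonzero scalar in two ways. By \eqref{eq:move} for the bimodule $A$, it is $\epsilon_{k(gx)+g}$. By the definitions of $c$ and $c'$, it is $(\psi'z^{c(g,x)}\otimes\psi)(x)$, and hence $u^{c'(c(g,x),\varphi(x))}\xi(x)$. Thus
\[
c'(c(g,x),\varphi(x))+k(x)=k(gx)+g.
\]
This says that $x\mapsto(k(x),x)$ is a continuous natural transformation from the identity to $\Phi'\Phi$. The same argument applies to $\Phi\Phi'$.

In particular $\varphi'\varphi$ and $\varphi\varphi'$ are local homeomorphisms, so $\varphi$ and $\varphi'$ are locally injective. Let $O\subseteq X$ be open and so small that $\varphi(O)$ lies in an open set $O'$ on which $\varphi'$ is injective. Then $\varphi(O)=O'\cap(\varphi')^{-1}(\varphi'\varphi(O))$ is open. Hence $\varphi$ is a local homeomorphism, and likewise $\varphi'$. As $c$ and $c'$ are locally constant, $\Phi$ and $\Phi'$ are local homeomorphisms too.
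\end{proof}

\section{Application to arbitrary isomorphisms}

We now derive the rigidity theorems. Let $G=\Z^d$ and $H=\Z^e$ act on Stone spaces $X$ and $Y$, and let $U\subseteq X$ and $W\subseteq Y$ be full clopen sets. In other words, we consider two arbitrary cocompact partial actions of these groups.

If $R$ has characteristic zero, then $R\otimes_\Z\Q\ne0$, so $R$ maps to a field $K$ of characteristic zero. Tensoring with $K$ turns an isomorphism or a Morita equivalence over $R$ into one over $K$. In the proofs, $A$ and $B$ are the $K$-algebras of Section~3.

\begin{theorem}\label{thm:morita}
Let $R$ have characteristic zero. The $R$-algebras $\LC(U,R)\rtimes G$ and $\LC(W,R)\rtimes H$ are Morita equivalent if and only if the groupoids $G\ltimes U$ and $H\ltimes W$ are equivalent. In that case $d=e$.
\end{theorem}

\begin{proof}
Equivalent groupoids have isomorphic reductions to full clopen sets, so their algebras have isomorphic full corners. Conversely, if the algebras are Morita equivalent, then so are $A$ and $B$, because $1_U$ and $1_W$ are full. By Lemma~\ref{lem:rank} we have $d=e$. By Theorem~\ref{thm:bimodule} the groupoids $G\ltimes X$ and $H\ltimes Y$ are equivalent, and hence so are their reductions to $U$ and $W$.
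\end{proof}

\begin{theorem}\label{thm:iso}
Let $R$ have characteristic zero. For cocompact partial actions of $G=\Z^d$ on $U$ and of $H=\Z^e$ on $W$, the following are equivalent:
\begin{enumerate}[{\rm (i)}]
\item $G\ltimes U$ and $H\ltimes W$ are isomorphic topological groupoids;
\item there is a diagonal preserving isomorphism from $\LC(U,R)\rtimes G$ onto $\LC(W,R)\rtimes H$;
\item the $R$-algebras $\LC(U,R)\rtimes G$ and $\LC(W,R)\rtimes H$ are isomorphic.
\end{enumerate}
Moreover, if $R$ is a field and $\Psi$ is any isomorphism as in {\rm(iii)}, then there is a unit $\eta$ of $\LC(W,R)\rtimes H$ such that $\eta\,\Psi(\LC(U,R))\,\eta^{-1}=\LC(W,R)$.
\end{theorem}

\begin{proof}
The implication (i)$\Rightarrow$(ii) was recalled in Subsection~\ref{sub:rings}, and (ii)$\Rightarrow$(iii) is trivial. For the rest we may assume that $R=K$.

Identify $1_UA1_U$ with $B_0=1_WB1_W$ by means of $\Psi$. Then
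\[
M=B1_W\otimes_{B_0}1_UA
\]
is an invertible $B$--$A$-bimodule, and $M1_U=B1_W$. Take $\psi$ and $\varphi$ as in Theorem~\ref{thm:bimodule}. If $O\subseteq X$ is clopen and $\varphi$ is injective on $O$, then $\varphi(O)$ is clopen and
\begin{equation}\label{eq:piece}
B1_{\varphi(O)}\to M1_O,\qquad b\mapsto b\psi1_O,
\end{equation}
is an isomorphism of left $B$-modules, since it sends $z^hq$ to $z^h\psi\,(q\circ\varphi)1_O$.

Partition $U$ into finitely many such sets $U_i$. Then $\bigoplus_iB1_{\varphi(U_i)}\cong B1_W$. By Lemma~\ref{lem:equi} there is a locally constant function $k\colon U\to H$ such that $x\mapsto k(x)\varphi(x)$ is a homeomorphism of $U$ onto $W$. Extend $k$ by $0$ to $X$, and replace $\psi$ by $\sum_hz^h\psi1_{k^{-1}(h)}$. The new element still generates every stalk, so Theorem~\ref{thm:bimodule} applies to it, and the new map $\varphi$ sends $U$ homeomorphically onto $W$. A similarity is a fully faithful functor and a local homeomorphism. Hence $\Phi$ restricts to an isomorphism $G\ltimes U\to H\ltimes W$, which proves (i).

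Finally, let $\eta=\psi1_U\in M1_U=B1_W$. We have $1_W\eta=\eta$, so $\eta\in B_0$. By \eqref{eq:piece} with $O=U$, right multiplication by $\eta$ is an automorphism of $B1_W$, so $\eta$ is a unit of $B_0$. For $q\in\LC(W,K)$ we have $q\eta=\eta\,\Psi(q\circ\varphi|_U)$, and this gives the last assertion.
\end{proof}

For topologically free actions we obtain \cite[Theorem~4.9]{BG} with no condition on the algebraic isomorphism.

\begin{corollary}\label{cor:coe}
In the setting of Theorem~\ref{thm:iso}, suppose that $U$ and $W$ are metrizable and that both partial actions are topologically free. Then the following are equivalent:
\begin{enumerate}[{\rm (i)}]
\item the partial actions are continuously orbit equivalent;
\item the $R$-algebras $\LC(U,R)\rtimes G$ and $\LC(W,R)\rtimes H$ are isomorphic;
\item some isomorphism of C*-algebras $C(U)\rtimes_rG\to C(W)\rtimes_rH$ maps $C(U)$ onto $C(W)$.
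\end{enumerate}
\end{corollary}

\begin{proof}
By \cite[Theorem~2.7]{Li}, each of (i) and (iii) holds if and only if the transformation groupoids are isomorphic. Now apply Theorem~\ref{thm:iso}.
\end{proof}

\begin{corollary}
Let $R$ have characteristic zero. Two minimal homeomorphisms $\alpha,\beta$ of the Cantor set $X$ satisfy $\LC(X,R)\rtimes_\alpha\Z\cong\LC(X,R)\rtimes_\beta\Z$ if and only if $\alpha$ is conjugate to $\beta$ or to $\beta^{-1}$.
\end{corollary}

\begin{proof}
For Cantor minimal systems, flip conjugacy is equivalent to condition (iii) of Corollary~\ref{cor:coe}, by \cite[Theorem~2.4]{GPS}.
\end{proof}

\section{Inequivalent actions with isomorphic skew group rings}

This last section shows that, for general groups, the diagonal cannot be dropped from \cite[Theorems~4.5 and~4.9]{BG}. We start from two non-isomorphic finite sets with a group action whose integral permutation modules are isomorphic. The existence of such pairs is well known, see Scott \cite{Sc}. We need a pair with an additional symmetry, so we construct one directly.

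For $\ell=2,3$ let $F_\ell=(\Z/\ell)^2$, and let $N_\ell$ be the group ring $(\Z/\ell^2)[F_\ell]$. Let $N_\ell^0$ and $N_\ell^1$ be its subsets of elements of augmentation $0$ and $\ell$, respectively. The group $F=F_2\times F_3$, which we identify with $\Z^2/6\Z^2$, acts on $N_2\times N_3$ by multiplication. It preserves the sets
\[
S=(N_2^0\times N_3^0)\sqcup(N_2^1\times N_3^1),\qquad T=(N_2^1\times N_3^0)\sqcup(N_2^0\times N_3^1).
\]
Let $\Lambda$ be the group of permutations of $N_2\times N_3$ that consists of the maps $y\mapsto a+y$ with $a\in N_2^0\times N_3^0$ and the maps $y\mapsto b-y$ with $b\in N_2^1\times N_3^1$. This group is metabelian, it is normalized by $F$, and it acts simply transitively on $S$ and on $T$.

\begin{lemma}\label{lem:ST}
The group $F$ fixes the point $0\in S$ and fixes no point of $T$, but each single element of $F$ fixes a point of $T$. The $\Z[F]$-modules $\Z[S]$ and $\Z[T]$ are isomorphic.
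\end{lemma}

\begin{proof}
An element of $N_\ell$ fixed by $F_\ell$ has $\ell^2$ equal coefficients, and so it has augmentation $0$. On the other hand, each $f\in F_\ell$ lies in a subgroup of order $\ell$, and the sum of this subgroup is a point of $N_\ell^1$ fixed by $f$. This proves the assertions on fixed points.

Translation by the point just found is an $f$-equivariant bijection $N_\ell^0\to N_\ell^1$. So these two $F_\ell$-sets have the same permutation character. The rings
\[
\Z[\tfrac12][F_2]\cong\Z[\tfrac12]^4,\qquad\Z[\tfrac13][F_3]\cong\Z[\tfrac13]\times\Z[\tfrac13,e^{2\pi i/3}]^4
\]
are products of principal ideal domains. Hence the two permutation modules become isomorphic over $\Z[1/\ell]$. Clearing denominators, we get equivariant maps $\alpha_\ell\colon\Z[N_\ell^0]\to\Z[N_\ell^1]$ and $\beta_\ell\colon\Z[N_\ell^1]\to\Z[N_\ell^0]$ whose two composites are multiplication by the same power of $\ell$. After multiplying $\beta_2$ and $\beta_3$ by suitable integers, the composites are integers $a_2$ and $a_3$ with $a_2+a_3=1$.

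Let these maps act on the corresponding factors of $\Z[N_2^i]\otimes\Z[N_3^j]$. As in the tensor product of matrix factorizations, the equivariant maps
\[
\begin{pmatrix}\alpha_2&-\beta_3\\ \alpha_3&\beta_2\end{pmatrix}\colon\Z[S]\to\Z[T],\qquad
\begin{pmatrix}\beta_2&\beta_3\\ -\alpha_3&\alpha_2\end{pmatrix}\colon\Z[T]\to\Z[S]
\]
have both composites equal to $a_2+a_3=1$.
\end{proof}

Let $\Z^2$ act on $S$, $T$ and $\Lambda$ through $F$, and let $\Z_5$ denote the $5$-adic integers. Put
\[
\Delta=\Big(\bigoplus_{k\ge1}\Lambda\Big)\rtimes\Z^2,\qquad X_S=\Big(\prod_{k\ge1}S\Big)\times\Z_5^2,\qquad X_T=\Big(\prod_{k\ge1}T\Big)\times\Z_5^2.
\]
The group $\Delta$ acts on the Cantor sets $X_S$ and $X_T$. The $k$-th copy of $\Lambda$ acts on the $k$-th coordinate, while $\Z^2$ acts on all these coordinates at once and translates $\Z_5^2$. Both actions are free and minimal, because $\Lambda$ is simply transitive and $\Z^2$ is a dense subgroup of $\Z_5^2$.

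Let $\pr\colon\Delta\to\Z^2$ be the quotient map, and let $\Delta_n=\Lambda^n\rtimes\Z^2$ be the subgroup involving the first $n$ copies of $\Lambda$. Note that $6\Z^2$ is central in $\Delta$.

\begin{lemma}\label{lem:cocycle}
Let $\kappa\colon\Delta\ltimes X_T\to\Z^2$ be a continuous homomorphism, and let $n\ge0$. Every $x\in X_T$ has a neighborhood $O$ such that the set
\[
\{\kappa(\gamma,x):\gamma\in\Delta_n,\ \gamma x\in O\}
\]
does not map onto $\Z^2/6\Z^2$.
\end{lemma}

\begin{proof}
Let $O_m(x)$ be the set of points that agree with $x$ in the first $m$ coordinates, and modulo $5^m$ in the factor $\Z_5^2$. For fixed $m$ these sets form a finite partition that is permuted by $\Delta$. Let $\Delta_{n,m}(x)$ be the stabilizer of $O_m(x)$ in $\Delta_n$. It contains the central subgroup $C_m=6\cdot5^m\Z^2$ with finite index.

Since $\Delta_n$ is finitely generated, for all large $m$ every function $\kappa(\gamma,\cdot)$ with $\gamma\in\Delta_n$ is constant on each set $O_m(x)$. For such $m$, the map $\kappa(\cdot,x)$ is a homomorphism on $\Delta_{n,m}(x)$. Let $m_0$ be such a value for $n=0$. There is then a rational matrix $L_x$, locally constant in $x$, with $\kappa(v,x)=L_xv$ for $v\in C_{m_0}$.

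Let $\gamma\in\Delta$ and $v\in C_m$, with $m$ large. Then
\[
\kappa(v,\gamma x)+\kappa(\gamma,x)=\kappa(\gamma,vx)+\kappa(v,x)\quad\text{and}\quad\kappa(\gamma,vx)=\kappa(\gamma,x).
\]
So $L_{\gamma x}=L_x$, and by minimality $L_x$ is a constant matrix $L$. Two homomorphisms to $\Q^2$ that agree on a subgroup of finite index are equal. Hence
\begin{equation}\label{eq:L}
\kappa(\gamma,x)=L\pr(\gamma)\qquad(\gamma\in\Delta_{n,m}(x))
\end{equation}
for all large $m$, and also for $(n,m)=(0,m_0)$.

Each $v\in5^{m_0}\Z^2$ fixes some $t\in T$, so it lies in $\Delta_{0,m_0}(x')$ for $x'=((t,t,\dots),0)$. By \eqref{eq:L}, $Lv\in\Z^2$. Thus $L$ induces a homomorphism $5^{m_0}\Z^2/C_{m_0}\to\Z^2/6\Z^2$ between groups of order $36$.

Take $O=O_m(x)$ with $m>\max(n,m_0)$ large. If $\gamma\in\Delta_n$ and $\gamma x\in O$, then $\gamma\in\Delta_{n,m}(x)$. So $\pr(\gamma)$ lies in $5^{m_0}\Z^2$ and fixes the coordinate $x_{n+1}\in T$. The group $5^{m_0}\Z^2$ maps onto $F$, which has no fixed point in $T$. Therefore these elements $\pr(\gamma)$ lie in a proper subgroup of $5^{m_0}\Z^2/C_{m_0}$, and \eqref{eq:L} finishes the proof.
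\end{proof}

Recall that a group is \emph{indicable throughout} if each of its nontrivial subgroups has a nonzero homomorphism to $\Z$.

\begin{theorem}\label{thm:example}
The free minimal actions of the countable solvable group $\Delta$ on $X_S$ and $X_T$ have the following properties.
\begin{enumerate}[{\rm (i)}]
\item $\LC(X_S,R)\rtimes\Delta\cong\LC(X_T,R)\rtimes\Delta$ for every commutative ring $R$.
\item The groupoids $\Delta\ltimes X_S$ and $\Delta\ltimes X_T$ are not isomorphic, and the actions are not continuously orbit equivalent.
\item Both groupoids are also transformation groupoids of free partial actions, with clopen domains, of one finitely generated virtually abelian group that is indicable throughout.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Since $\Lambda$ is simply transitive on $S$, the natural representation on $R[S]$ is an $F$-equivariant isomorphism $\LC(S,R)\rtimes\Lambda\to\End_R(R[S])$. Therefore
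\[
\LC(X_S,R)\rtimes\Delta\cong\Big(\LC(\Z_5^2,R)\otimes\bigotimes_{k\ge1}\End_R(R[S])\Big)\rtimes\Z^2,
\]
where $\Z^2$ acts on each factor $\End_R(R[S])$ by conjugation. The right side depends only on the $R[F]$-module $R[S]$. The same description holds for $T$, and $R[S]\cong R[T]$ by Lemma~\ref{lem:ST}.

(ii) Suppose that $\Phi\colon\Delta\ltimes X_T\to\Delta\ltimes X_S$ is an isomorphism. Let $\kappa$ be its composite with $(\gamma,y)\mapsto\pr(\gamma)$. The subgroupoid $\Z^2\ltimes X_S$ is generated by a compact set, so its inverse image lies in $\Delta_n\ltimes X_T$ for some $n$. Put $o=((0,0,\dots),0)\in X_S$ and $x=\Phi^{-1}(o)$, and take $O$ from Lemma~\ref{lem:cocycle}.

For $v\in\Z^2$ we have $vo=((0,0,\dots),v)$. So, for some $k$, the point $vo$ lies in $\Phi(O)$ for all $v\in5^k\Z^2$. For such $v$ write $\Phi^{-1}(v,o)=(\gamma,x)$. Then $\gamma\in\Delta_n$, $\gamma x\in O$ and $\kappa(\gamma,x)=v$. As $5^k\Z^2$ maps onto $\Z^2/6\Z^2$, this contradicts the choice of $O$. The statement on orbit equivalence follows from \cite[Theorem~2.7]{Li}, since the actions are free.

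(iii) Let $\Pi=\Z[S]\rtimes\Z^2$, which is isomorphic to $\Z[T]\rtimes\Z^2$ by Lemma~\ref{lem:ST}. It contains the finitely generated abelian group $\Z[S]\times6\Z^2$ with finite index. A nontrivial subgroup of $\Pi$ either has nonzero image in $\Z^2$ or lies in $\Z[S]$, so $\Pi$ is indicable throughout.

For an arrow $(\gamma,x)$ of $\Delta\ltimes X_S$, with $x'=\gamma x$ and $v=\pr(\gamma)$, put
\[
\rho(\gamma,x)=\Big(\sum_{k\ge1}3^k\big([x'_k]-[vx_k]\big),\ v\Big)\in\Pi.
\]
The sum is finite, and $\rho$ is a continuous homomorphism. An integer has only one expansion in base $3$ with digits $-1,0,1$. So $\rho(\gamma,x)$ determines $v$, the set of indices $k$ with $x_k'\ne vx_k$, and the values of $x_k$ and $x_k'$ at these indices. Each nonempty fiber of $\rho$ is therefore of the form $\{\gamma\}\times O$ with $O$ clopen, and the fiber over the identity is the unit space.

Since $\rho$ is a homomorphism, the partial homeomorphisms given by its fibers form a partial action of $\Pi$ on $X_S$ with clopen domains. The map $(\gamma,x)\mapsto(\rho(\gamma,x),x)$ is an isomorphism onto its transformation groupoid. This groupoid has trivial isotropy, so the partial action is free. The same construction applies to $T$.
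\end{proof}

\begin{remark}
Theorem~\ref{thm:example} holds in every characteristic, whereas Section~3 uses characteristic zero in an essential way. We do not know whether Theorems~\ref{thm:morita} and~\ref{thm:iso} hold over fields of positive characteristic, nor whether the equivalences stated in them extend to partial actions of $\Z^d$ that are not cocompact.
\end{remark}

\end{document}
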